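\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wM}{\widetilde M}
\newcommand{\qhd}{\Q\mathrm{HD}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorem0}{Theorem}
\theoremstyle{definition}
\newtheorem{example0}[theorem0]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rational homology disk smoothings in higher dimensions]
{Rational homology disk smoothings in higher dimensions: moduli and weighted homogeneity}
\author{Claude}
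\date{Autonomous unpublished manuscript}
\keywords{isolated singularity, Milnor fibre, rational homology disk, minimal nilpotent orbit}
\subjclass{14B07, 32S30, 32S55, 17B08}

\begin{abstract}
By the recent solution of Wahl's conjecture, a normal surface singularity with a rational homology disk ($\qhd$) smoothing is weighted homogeneous. There are only countably many such singularities, and their $\qhd$ smoothing components are curves. We study the same problem in higher dimensions. We show that in dimension four these singularities have moduli: from the minimal nilpotent orbit of $G_2$ we construct infinitely many one-parameter families of pairwise non-isomorphic log terminal isolated singularities, each with a $\qhd$ smoothing component of dimension at least two. We also prove that weighted homogeneity holds, in every dimension, for $\qhd$ smoothings which are quotients of smoothings of complete intersections.
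\end{abstract}
\maketitle

\section*{Introduction}

Let $(X,0)$ be a normal isolated complex singularity of dimension $n\geq 2$. By a \emph{smoothing} we mean a flat germ $f:(\mathcal X,0)\to(\C,0)$ whose special fibre is $(X,0)$ and whose other fibres are smooth. Its Milnor fibre $M$ is a $2n$-manifold with the homotopy type of an $n$-dimensional complex, bounded by the link of $X$. The smoothing is called a $\qhd$ (\emph{rational homology disk}) smoothing when $H_i(M;\Q)=0$ for all $i>0$. These are the degenerations which rational vanishing cycles cannot detect.

The oldest source of examples is Wahl's ``quotient construction'' \cite{w81}, which makes sense for every $n$. One takes a smoothing $f:(\cY,0)\to(\C,0)$ of a singularity $Y$, with Milnor fibre $\wM$, and a finite group $G$ which acts on $\cY$, freely outside $0$, and preserves $f$. Then $X=Y/G$ has a smoothing with Milnor fibre $M=\wM/G$. If the reduced rational homology of $\wM$ lies in degree $n$ and $\chi(\wM)=|G|$, then $M$ is a $\qhd$.

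\begin{example0}\label{ex}
(a) Take $\cY=\C^{2r+1}$ and $f=x_1y_1+\dots+x_ry_r+z^m$. Let an $m^{th}$ root of unity $\zeta$ multiply the $x_i$ and $z$ by $\zeta$, and the $y_i$ by $\zeta^{-1}$. Here $\chi(\wM)=m$. The case $r=1$ is due to Wahl.

(b) Let $N\geq 4$ be a power of $2$ and $\zeta$ a primitive $N^{th}$ root of unity. Take $\cY=\{\sum\zeta^ix_i^2=0\}\subset\C^N$ and $f=\sum x_i^2$, and let $G$ be generated by $(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,-x_1)$. Here $\chi(\wM)=2N=|G|$.
\end{example0}

For surfaces the picture is now complete. The last step was the following statement, conjectured by Wahl in \cite{w11}.

\begin{theorem0}[Beke--Park--Shin--Stipsicz \cite{bpss}, Park--Shin \cite{ps}]\label{thm:known}
A normal surface singularity which has a $\qhd$ smoothing is weighted homogeneous.
\end{theorem0}

Combined with earlier work, this has the following consequences for $n=2$:
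\begin{enumerate}
\item\label{it:list} The resolution graphs form ten explicit families (\cite{ssw}, \cite{bs}), and the singularities have no moduli (\cite{jf}; see also \cite{ps2}). In particular, there are only countably many.
\item\label{it:dim} Every $\qhd$ smoothing component of the semi-universal base has dimension one. This is the case $\mu=0$ of Wahl's inequality $\tau\leq\mu+1$ between the dimension $\tau$ of the component and the Milnor number $\mu$, proved in \cite{ps} for $\Q$-Gorenstein smoothings.
\item The group $\pi_1(M)$ is finite, and either abelian or metacyclic. The last three families were settled by Artal Bartolo and Wahl \cite{aw}, one of them through a new quotient construction in which $Y$ is a complete intersection in $\C^4$.
\end{enumerate}

The proofs rely on tools special to surfaces, and we know of no previous study of the problem for $n>2$. Our first result is that \eqref{it:list} and \eqref{it:dim} both fail in dimension four. No discrete list can exist there.

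\begin{theorem0}\label{thm:moduli}
For each even $k\geq 2$ there is a flat family of four-dimensional log terminal isolated singularities $X(k,\psi)$, $\psi\in\C\setminus\{0,1\}$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $X(k,\psi)$ has a $\Q$-Gorenstein $\qhd$ smoothing. The fundamental group of the Milnor fibre is cyclic of order $5k+1$.
\item\label{b} The germs $X(k,\psi)$ are pairwise non-isomorphic.
\item\label{c} The smoothing lies on a component of dimension at least two of the semi-universal base of $X(k,\psi)$.
\end{enumerate}
\end{theorem0}

These examples come from an explicit quotient construction. As in \cite{aw}, $Y$ is cut out by one invariant and one semi-invariant equation. The ambient space, however, is the closure of the minimal nilpotent orbit of $G_2$, and $Y$ is far from being a complete intersection.

The singularities $X(k,\psi)$ are still weighted homogeneous. Our second result extends Theorem~\ref{thm:known} to all dimensions, for quotient constructions like those of Example~\ref{ex} and \cite{aw}. There is no restriction on the group or on the number of equations.

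\begin{theorem0}\label{thm:ci}
Let $f:(\cY,0)\to(\C,0)$ be a smoothing of an isolated complete intersection singularity $Y$ of dimension $n\geq2$. Let $G\neq 1$ be a finite group acting on $\cY$, freely outside $0$, and preserving $f$. If the induced smoothing of $X=Y/G$ is a $\qhd$ smoothing, then $n$ is even and $X$ is weighted homogeneous.
\end{theorem0}

We have not been able to remove the complete intersection hypothesis. For general $\qhd$ smoothings with $n\geq 3$, we do not know whether $X$ must be weighted homogeneous, nor whether $n$ must be even.

Theorem~\ref{thm:moduli} is proved in \S\ref{sec:g2}. Our second equation is a principal nilpotent linear form plus a power of another linear form, in the manner of Iomdin and L\^e. The differentials of both equations then stay in a three-dimensional subspace of the Lie algebra, which contains Kostant's cyclic element. On this subspace the dual hypersurface of the orbit has a binomial equation, so all critical points can be found by hand.

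Theorem~\ref{thm:ci} is proved in \S\ref{sec:ci}. Weighted homogeneity of a complete intersection is characterized by the equality of its Milnor and Tjurina numbers (\cite{saito}, \cite{ls}, \cite{vos}), but our hypothesis does not supply that equality. We construct instead an invariant vector field, and examine either its divergence or a residue. For surfaces this alternative appears in \cite{ps}, which builds on \cite{w85}.

\section{The family \texorpdfstring{$X(k,\psi)$}{X(k,psi)}}\label{sec:g2}

Throughout this section $k\geq2$ is even, $m=5k+1$, and $\psi\in\C\setminus\{0,1\}$.

\subsection{The cone \texorpdfstring{$Z$}{Z}}\label{sec:cone}
\mbox{}

Let $V$ have basis $v_0,\dots,v_6$, and write $v^{ijl}$ for the wedge products of the dual basis. The $3$-form
\[
\varphi=v^{036}+v^{135}+v^{234}+v^{045}+v^{126}
\]
is general, so the identity component of its stabilizer is the group $G_2$. The kernel $\fg$ of the contraction $\varphi:\bigwedge^2V\to V^*$ is the adjoint representation, and we identify it with the Lie algebra. In the coordinates $p_{ij}$ of $\bigwedge^2V$, it is given by
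\begin{equation}\label{eq:lin}
\begin{gathered}
p_{12}=-p_{03},\qquad p_{13}=-p_{04},\qquad p_{05}=p_{23},\qquad p_{06}+p_{15}+p_{24}=0,\\
p_{16}=p_{34},\qquad p_{26}=-p_{35},\qquad p_{36}=-p_{45}.
\end{gathered}
\end{equation}
Let $Z\subset\fg$ be the cone of decomposable elements, and $Z^*=Z\setminus\{0\}$.

We recall some classical facts (see \cite{mukai}, \cite{kap}). The set $Z^*$ is the minimal nilpotent orbit, i.e., the orbit of the long root vectors. Its projectivization is a homogeneous Fano fivefold of degree $18$ and index $3$, embedded by the generator of its Picard group, with the Betti numbers of $\mathbb P^5$. Hence $Z$ is a normal Gorenstein isolated singularity of dimension $6$, and $Z^*$ is simply connected with the rational homology of $S^{11}$.

The diagonal elements of $G_2$ form a maximal torus $T$. It contains the one-parameter subgroup $\rho(t)v_i=t^{i-3}v_i$, which acts on $v_i\wedge v_j$ with weight $i+j-6$. We call this weight the \emph{height}. By \eqref{eq:lin}, $\fg=\bigoplus_{j=-5}^{5}\fg_j$, where $\dim\fg_j=2$ for $|j|\leq1$ and $\dim\fg_j=1$ otherwise. Thus $\fg_0$ is the Cartan subalgebra, $\fg_1$ is the sum of the two simple root spaces, and $\fg_{-5}$ is the lowest root space. The $T$-stable lines in $Z$ are the six long root spaces. They are spanned by
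\begin{equation}\label{eq:long}
v_0\wedge v_1,\quad v_0\wedge v_2,\quad v_1\wedge v_4,\quad v_2\wedge v_5,\quad v_4\wedge v_6,\quad v_5\wedge v_6,
\end{equation}
of heights $-5,-4,-1,1,4,5$.

\subsection{The equations and the group \texorpdfstring{$G$}{G}}\label{sec:equations}
\mbox{}

Consider the following functions on $Z$:
\[
f=p_{15}+\psi\,p_{24},\qquad g=p_{14}+p_{23}+p_{56}^{\,k}.
\]
Give $p_{ij}$ the weight $m-(k-1)(i+j-6)$. All these weights are at least $6$, and $f$ and $g$ are weighted homogeneous of degrees $m$ and $6k$. Put
\[
\cY=Z\cap\{g=0\},\qquad Y=\cY\cap\{f=0\},\qquad G=\{\rho(\zeta)\mid\zeta^m=1\}.
\]

\begin{proposition}\label{prop:free}
The group $G$ acts freely on $Z^*$. It preserves $\cY$ and fixes $f$.
\end{proposition}

\begin{proof}
The element $\rho(\zeta)$ fixes $f$. It multiplies $g$ by $\zeta^{-1}$, because $\zeta^{5k}=\zeta^{-1}$. Its fixed locus in $Z$ is a closed $T$-stable cone. If that cone is not $\{0\}$, Borel's fixed point theorem shows that it contains one of the vectors \eqref{eq:long}. Then $\zeta^{20}=1$. As $k$ is even, $m$ is prime to $20$, and so $\zeta=1$.
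\end{proof}

We define $X(k,\psi)=Y/G$.

\subsection{The critical points}\label{sec:critical}
\mbox{}

For $a\in\fg$, let $\ell_a$ be the linear form associated with $a$ by the Killing form. There are unique $h\in\fg_0$, $e\in\fg_1$ and $u\in\fg_{-5}$ such that
\[
f=\ell_h,\qquad p_{14}+p_{23}=\ell_e,\qquad p_{56}=\ell_u.
\]
The form $\ell_e$ is nonzero on both root vectors $v_1\wedge v_4$ and $v_0\wedge v_5+v_2\wedge v_3$ of $\fg_{-1}$. So $e$ has a nonzero component in each simple root space.

We need two results from Lie theory.
\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} (Kostant \cite{kostant}) The element $e+u$ is regular semisimple.
\item\label{L2} (Tevelev \cite{tev}; see also \cite{bm}) Let $D$ be the invariant sextic on $\fg$ whose restriction to $\fg_0$ is the product of the six long roots. Then $\{D=0\}$ is the cone over the projective dual of $\mathbb P(Z)$.
\end{enumerate}
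Consider the conormal bundle
\[
\mathcal N=\{(x,a)\in Z^*\times\fg\mid \ell_a\text{ vanishes on }T_xZ\}.
\]
By \ref{L2} and the reflexivity theorem for projective duality, the open subset of $\mathcal N$ where the gradient $\nabla D(a)$ is nonzero is the smooth variety
\begin{equation}\label{eq:conormal}
\{(\nu\nabla D(a),\,a)\mid D(a)=0,\ \nabla D(a)\neq0,\ \nu\in\C^*\}.
\end{equation}

\begin{lemma}\label{lem:binomial}
There are nonzero constants $A$ and $B$ such that
\[
D(\lambda h+re+su)=A\lambda^6+Br^5s.
\]
\end{lemma}

\begin{proof}
The sextic $D$ is $\rho$-invariant, and $h,e,u$ have heights $0,1,-5$. So no other monomials can occur. By \ref{L1}, $B=D(e+u)\neq0$.

To see that $A=D(h)\neq0$, we check that $\ell_h$ is nonzero on the long coroots. The tangent space $[\fg,x]$ of $Z$ at a long root vector $x$ contains the corresponding coroot. It also lies in the tangent space to the cone of all decomposable elements of $\bigwedge^2V$. At $v_0\wedge v_1$, $v_0\wedge v_2$ and $v_1\wedge v_4$, the latter space is annihilated by $p_{24}$, $p_{15}$ and $p_{06}$ respectively. In the coordinates $(p_{06},p_{15},p_{24})$, the three coroots are therefore proportional to $(1,-1,0)$, $(1,0,-1)$ and $(0,1,-1)$. The values of $\ell_h$ on these vectors are $-1$, $-\psi$ and $1-\psi$.
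\end{proof}

\begin{proposition}\label{prop:polar}
Let $\Gamma\subset Z^*$ be the locus where $df$ and $dg$ are dependent.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} The function $f$ has no critical point on $Z^*$.
\item\label{P2} Neither $f$ nor $g$ vanishes at any point of $\Gamma$.
\item\label{P3} For $\delta\neq0$, the restriction of $g$ to $Z\cap\{f=\delta\}$ has exactly $m$ critical points, all non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $D(h)\neq0$, \ref{P1} follows from \ref{L2}. Thus, as a scheme, $\Gamma$ is isomorphic to the locus of pairs $(x,\lambda)$ for which $\lambda\,df+dg$ vanishes on $T_xZ$. This is the condition $(x,a)\in\mathcal N$, where
\[
a=\lambda h+e+su,\qquad s=k\,\ell_u(x)^{k-1}.
\]
By Lemma~\ref{lem:binomial}, the derivative of $D$ at any such $a$ in the direction $u$ is $B\neq0$. So \eqref{eq:conormal} applies, and the condition becomes
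\[
A\lambda^6+Bs=0,\qquad x=\nu\nabla D(a),\qquad\nu\neq0.
\]
Differentiating the formula of Lemma~\ref{lem:binomial} at $r=1$ gives
\[
\ell_h(x)=6\nu A\lambda^5,\qquad\ell_e(x)=5\nu Bs,\qquad\ell_u(x)=\nu B.
\]
Set $y=\nu B$ and eliminate $s=ky^{k-1}$. We obtain an isomorphism of schemes
\[
\Gamma\cong\{(\lambda,y)\in\C\times\C^*\mid A\lambda^6+kBy^{k-1}=0\},
\]
under which
\[
f=\frac{6A}{B}\,\lambda^5y,\qquad g=5sy+y^k=m\,y^k.
\]
The equation of $\Gamma$ forces $\lambda\neq0$, and \ref{P2} follows.

The critical scheme in \ref{P3} is $\Gamma\cap\{f=\delta\}$. There $y=B\delta/(6A\lambda^5)$, and the remaining equation says that $\lambda^{6+5(k-1)}=\lambda^m$ equals a nonzero constant. This scheme consists of $m$ reduced points.
\end{proof}

By \ref{P2}, $f$ and $g$ form a regular sequence on $Z$, and $Y$ is a normal Gorenstein isolated singularity of dimension four. Moreover, $f:\cY\to\C$ is a smoothing of $Y$. The quotient $f:\cY/G\to\C$ is a $\Q$-Gorenstein smoothing of $X(k,\psi)$. Letting $\psi$ vary, we get a flat family over the $(\psi,t)$-plane, $\psi\ne 0,1$, with fibres $\{g=0,\ f=t\}/G$.

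A generator of $\omega_Z$ is $G_2$-invariant and has degree $3$ for the standard grading. For the weights of \S\ref{sec:equations} it thus has degree $3m$. By adjunction, $\omega_Y$ has a generator of degree
\[
3m-m-6k=4k+2>0.
\]
By the criterion of Flenner and Watanabe \cite{flenner}, $Y$ is a rational singularity. So $Y$ is canonical, and $X(k,\psi)$ is log terminal.

\subsection{The Milnor fibre}\label{sec:fibre}
\mbox{}

\begin{proposition}\label{prop:fibre}
The Milnor fibre $\wM$ of $f:\cY\to\C$ is simply connected. It satisfies $b_2(\wM)=b_3(\wM)=0$ and $\chi(\wM)=m$.
\end{proposition}

\begin{proof}
Let $W$ be the Milnor fibre of $f:Z\to\C$. By \ref{P1}, the link of $Z$ is an open book with page $W$, and so is the union of two copies of $W\times[0,1]$. This link has dimension $11$, and $W$ has handles of index at most $5$. Turning the second copy upside down, we see that the link is obtained from $W$, up to homotopy, by attaching cells of dimension at least $6$. By \S\ref{sec:cone}, $W$ is then simply connected, and $b_i(W)=0$ for $1\leq i\leq4$.

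As $f$ is linear, $W$ is homotopy equivalent to the affine variety $Z\cap\{f=1\}$. The group $\rho(\C^*)$ acts on this variety, without fixed points by Proposition~\ref{prop:free}. Hence $\chi(W)=0$.

We now use L\^e's attaching argument \cite{le}. For $0<|\delta|\ll\eta\ll\varepsilon$, one may take
\[
W=Z\cap B_\varepsilon\cap\{f=\delta,\ |g|\leq\eta\}.
\]
Since $Y$ has an isolated singularity, $g$ is a submersion on $W\cap\partial B_\varepsilon$. By weighted homogeneity, the $m$ points of \ref{P3} tend to $0$ with $\delta$, so they lie in the interior of $W$. Thus $g$ makes $W$ a Lefschetz fibration over a disk with $m$ critical points, and $\wM$ is its fibre over the regular value $0$. Up to homotopy, $W$ is obtained from $\wM$ by attaching $m$ cells of dimension $5$. Therefore $\wM\subset W$ is an isomorphism on $\pi_1$ and on homology in degrees at most $3$, and $\chi(\wM)=\chi(W)+m=m$.
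\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}\,\ref{a}]
The Milnor fibre is the free quotient $M=\wM/G$. So $\pi_1(M)=G$, $\chi(M)=1$, and $b_i(M)=0$ for $i=1,2,3$. There is no homology above degree $4$, hence $b_4(M)=0$ as well.
\end{proof}

\subsection{The analytic type of \texorpdfstring{$Y/G$}{Y/G}}\label{sec:type}
\mbox{}

The manifold $\wM$ is obtained from its boundary by attaching cells of dimension at least $4$. So the link of $Y$ is simply connected, and $Y\setminus\{0\}$ is the universal cover of $X(k,\psi)\setminus\{0\}$. In particular, the germ $X(k,\psi)$ determines $k$.

We shall read off $\psi$ from the tangent cone of $Y$. As $k\geq2$, the initial forms of $f$ and $g$ are $\ell_h$ and $\ell_e$. They form a regular sequence on $Z$, since $Z\cap\{\ell_h=0\}$ is reduced and irreducible by \ref{P1} and spans its hyperplane. The Zariski tangent space and the tangent cone of $Y$ are thus
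\[
L_\psi=\fg\cap\{\ell_h=\ell_e=0\},\qquad C_\psi=Z\cap L_\psi.
\]
The space $L_\psi$ has dimension one in each height from $-5$ to $5$, except for height $1$.

\begin{lemma}\label{lem:chart}
The affine threefold $C_\psi\cap\{p_{01}=1\}$ is isomorphic to $\C^3$, with coordinates $(x,y,z)=(p_{02},p_{03},p_{04})$. Put $q=y^2-xz$ and $r=yz-xq$. Then on this threefold
\[
p_{23}=q,\qquad p_{24}=r,\qquad p_{35}=zq-\psi\,yr.
\]
\end{lemma}

\begin{proof}
When $p_{01}=1$, the Pl\"ucker relations read $p_{ij}=p_{0i}p_{1j}-p_{0j}p_{1i}$ for $2\leq i<j$. From \eqref{eq:lin} we get $p_{12}=-y$ and $p_{13}=-z$, hence $p_{05}=p_{23}=q$. Next, $\ell_e=0$ gives $p_{14}=-q$, hence $p_{24}=r$. Then $\ell_h=0$ gives $p_{15}=-\psi r$, hence $p_{35}=zq-\psi yr$. Finally, $p_{06}$ and $p_{16}$ are determined by \eqref{eq:lin}. So $(x,y,z)$ is a closed embedding in $\C^3$, and it is onto for reasons of dimension.
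\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}\,\ref{b} and \ref{c}]
An isomorphism $X(k,\psi)\cong X(k,\psi')$ lifts to the universal covers of the punctured germs. By normality it extends to an isomorphism $Y\cong Y'$, equivariant up to an automorphism of $G$. Now $G$ acts on $\omega_Y/\fm\omega_Y$ and on $\omega_{Y'}/\fm\omega_{Y'}$ by the same faithful character, namely that of $1/g$. So this automorphism is the identity.

The derivative at $0$ is thus a $G$-equivariant linear isomorphism $L_\psi\to L_{\psi'}$ which carries $C_\psi$ to $C_{\psi'}$. Since $m\geq11$, the heights $-5,\dots,5$ are distinct modulo $m$, and the map preserves each of them. It therefore multiplies each of
\[
p_{01},\ p_{02},\ p_{03},\ p_{04},\ p_{23},\ p_{24},\ p_{35}
\]
by a nonzero constant. After rescaling, we may assume that it fixes $p_{01}$.

In the charts of Lemma~\ref{lem:chart}, the map has the form $(x,y,z)\mapsto(\alpha x,\beta y,\gamma z)$. It preserves $q$ and $r$ up to scalars, so $\beta^2=\alpha\gamma$ and $\gamma=\alpha\beta$. That is, $\beta=\alpha^2$ and $\gamma=\alpha^3$. The pull-back of $p_{35}$ is then $\alpha^7(zq-\psi'yr)$, and this must be proportional to $zq-\psi yr$. As $zq$ and $yr$ are linearly independent, $\psi=\psi'$. This proves \ref{b}.

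Near $(\psi,0)$, the two-parameter family of \S\ref{sec:critical} is induced by a map to an irreducible component of the semi-universal base. This is a smoothing component. If it were a curve, all its fibres near the origin, other than the central one, would be smooth. The line $t=0$ would then map to the origin, contradicting \ref{b}.
\end{proof}

\begin{remark}
The singularity $Y$ has embedding codimension $8$ and multiplicity $18<2^8$, so it is not a complete intersection. A four-dimensional isolated complete intersection has a simply connected link. It follows that $X(k,\psi)$ has no presentation of the kind considered in Theorem~\ref{thm:ci}.
\end{remark}

\section{Quotients of complete intersections}\label{sec:ci}

We assume the hypotheses of Theorem~\ref{thm:ci}. We work with small $G$-stable contractible Stein representatives, and write $U=Y\setminus\{0\}$. The sheaves $\Omega^p_Y$ are those of K\"ahler differentials. We use the following facts about isolated complete intersections, due to Hamm and Greuel (\cite{greuel}; see also \cite[Chapters 5, 8 and 9]{loo}).
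\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} The Milnor fibre $\wM$ has the homotopy type of a bouquet of $\mu$ spheres of dimension $n$.
\item\label{F2} For $p\leq n$, the module $\Omega^p_{Y,0}$ has depth at least $n-p$.
\item\label{F3} The sheaf $f_*\omega_{\cY}/(df\wedge df_*\Omega_{\cY}^{n-1})$ is free of rank $\mu$ on the base. Its fibre at $t\neq0$ is $H^n(\wM;\C)$, and its fibre at $0$ is $\omega_{Y,0}/d\Omega_{Y,0}^{n-1}$.
\end{enumerate}

\subsection{An invariant vector field}\label{sec:field}
\mbox{}

By \ref{F1}, $1+(-1)^n\mu=|G|>1$. So $n$ is even and $Y$ is singular. As $G$ acts freely on $\wM$, the Lefschetz formula shows that $\C\oplus H^n(\wM;\C)$ is the regular representation. Hence \emph{each one-dimensional character of $G$ occurs at most once in $H^n(\wM;\C)$}. By \ref{F3}, the same is true of $\omega_{Y,0}/d\Omega^{n-1}_{Y,0}$.

Choose a generator $\widetilde\sigma$ of $\omega_\cY$ on which $G$ acts by a character $\kappa$. Let $\sigma$ be the generator of $\omega_Y$ with $df\wedge\sigma=\widetilde\sigma$ along $U$. Since $Y$ is singular, the image of $\Omega^n_{Y,0}$ in $\omega_{Y,0}$ lies in $\fm\omega_{Y,0}$. The class of $\sigma$ therefore spans the $\kappa$-eigenspace of $\omega_{Y,0}/d\Omega_{Y,0}^{n-1}$, and
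\begin{equation}\label{eq:exact}
(\fm\omega_{Y,0})_\kappa\subset d\Omega^{n-1}_{Y,0}.
\end{equation}

By normality, $\xi\mapsto\iota_\xi\sigma$ identifies the vector fields on $Y$ with the holomorphic $(n-1)$-forms on $U$. Call $\xi$ \emph{trivial} if $\iota_\xi\sigma$ comes from $\Omega^{n-1}_Y$. Every vector field on $Y$ vanishes at the isolated singular point.

\begin{lemma}\label{lem:field}
There is a non-trivial $G$-invariant vector field $\xi$ on $Y$.
\end{lemma}

\begin{proof}
The function $f$ is a submersion on $\cY\setminus\{0\}$. So the derivatives of $f$ along the vector fields of $\cY$ form an ideal of finite colength, which contains a power of $f$. Choose $\widetilde\xi$ with $\widetilde\xi(f)=f^j$ and $j$ minimal. By averaging, we may take $\widetilde\xi$ to be invariant. If $j=0$, its flow would trivialize the smoothing, which is impossible as $Y$ is singular. So $j\geq1$, and $\widetilde\xi$ restricts to a vector field $\xi$ on $Y$.

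Suppose that $\xi$ is trivial. Lift $\iota_\xi\sigma$ to $\theta\in\Omega^{n-1}_{\cY}$, and define a vector field $\xi_\theta$ on $\cY$ by $\iota_{\xi_\theta}\widetilde\sigma=-df\wedge\theta$. Then $\xi_\theta(f)=0$ and $\xi_\theta|_U=\xi$. Hence $(\widetilde\xi-\xi_\theta)/f$ is holomorphic on $\cY\setminus\{0\}$, and so is a vector field on the normal germ $\cY$. It sends $f$ to $f^{j-1}$, contrary to the choice of $j$.
\end{proof}

Write $d\iota_\xi\sigma=u\sigma$, so that $u$ is the divergence of $\xi$. We show that $Y$ is weighted homogeneous, separating the cases $u(0)\neq0$ and $u(0)=0$.

In both cases we use the formal Jordan decomposition (\cite{saito}, \cite{sw}). Embed $Y$ minimally in $\C^N$, with ideal $I$ and codimension $c$, and lift a given vector field to $\C^N$. In suitable formal coordinates its semisimple part is $\sum\lambda_ix_i\partial_i$, where the $\lambda_i$ are its eigenvalues on $\fm/\fm^2$. This semisimple part preserves the completion of $I$, which is thus generated by eigenvectors $F_1,\dots,F_c$ of order at least $2$. If the $F_j$ are homogeneous for some positive integer weights, they are polynomials. In that case $Y$ is weighted homogeneous, by Artin's approximation theorem.

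\subsection{The case of nonzero divergence}\label{sec:div}
\mbox{}

The next lemma adapts an argument of Saito and Scheja--Wiebe to weights of arbitrary sign.

\begin{lemma}\label{lem:signs}
Let $F_1,\dots,F_c\in\C[[x_1,\dots,x_N]]$ have order at least $2$ and define an isolated complete intersection singularity $Y$, with $2\leq c<N$. Suppose that they are homogeneous for integer weights $w_i$, not all zero. Then the $w_i$ are all positive or all negative.
\end{lemma}

\begin{proof}
Suppose not. After a change of sign, the largest weight is $a>0$ and the smallest is $-b\leq0$. Let $d_j$ be the degree of $F_j$. Each $\partial_iF_j$ is homogeneous of degree $d_j-w_i$, without constant term. Denote by $V_a$, $V_{-b}$, $V_{>0}$ and $V_{\leq0}$ the coordinate subspaces belonging to the indicated weights.

Assume first that some $d_j>a$. Then $dF_j$ vanishes along $V_{\leq0}$. As the singularity is isolated, $Y\cap V_{\leq0}=\{0\}$. So some $F_l$ is nonzero on $V_{-b}$, and $d_l\leq-2b$. All partial derivatives of $F_l$ then have degree at most $0$, and so vanish along $V_{>0}$. Hence also $Y\cap V_{>0}=\{0\}$. It follows that at least $\dim V_{>0}$ equations have positive degree, and at least $\dim V_{\leq0}$ have non-positive degree. This contradicts $c<N$.

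Thus all $d_j\leq a$, and so $V_a\subset Y$. Each $F_j$ must have a partial derivative which is nonzero on $V_a$, whence $d_j\geq a-b$. This implies $V_{-b}\subset Y$, and the same reasoning on $V_{-b}$ gives $d_j\leq a-b$. So all $d_j=a-b$.

Along $V_a$, only the derivatives with respect to variables of weight $-b$ can now be nonzero. They form a matrix of size $c\times\dim V_{-b}$, which vanishes at the origin and has rank $c$ elsewhere on $V_a$. The bound for the height of an ideal of maximal minors gives
\[
\dim V_a\leq\dim V_{-b}-c+1.
\]
In the same way, $\dim V_{-b}\leq\dim V_a-c+1$. Adding, we get $c\leq1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:div}
If $u(0)\neq0$, then $Y$ is weighted homogeneous.
\end{proposition}

\begin{proof}
By adjunction,
\begin{equation}\label{eq:trace}
u(0)=\tr(\xi\mid\fm/\fm^2)-\tr(\xi\mid I/\fm I).
\end{equation}
If all $\lambda_i$ were zero, both traces would vanish. So some $\lambda_i\neq0$. Applying a suitable $\Q$-linear form $\C\to\Q$ to the $\lambda_i$, we obtain integer weights, not all zero, for which the $F_j$ are homogeneous. If $c\geq2$, Lemma~\ref{lem:signs} finishes the proof.

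Let $c=1$, and write $\sum\lambda_ix_i\partial_iF_1=\lambda F_1$. Suppose $\lambda=0$. The partial derivatives of $F_1$ form a regular sequence, so $\lambda_ix_i=\sum_j a_{ij}\partial_jF_1$ with $(a_{ij})$ skew-symmetric. Then
\[
\sum_i\lambda_i=\sum_{i,j}a_{ij}(0)\,\partial_i\partial_jF_1(0)=0,
\]
and \eqref{eq:trace} gives $u(0)=0$. Hence $\lambda\neq0$, and $F_1$ lies in its Jacobian ideal. By Saito's theorem \cite{saito}, $Y$ is weighted homogeneous.
\end{proof}

\subsection{The case of zero divergence}\label{sec:residue}
\mbox{}

Assume now that $u(0)=0$. By \eqref{eq:exact}, $u\sigma=d\theta$ for some $\theta\in(\Omega^{n-1}_{Y,0})_\kappa$. Subtract from $\xi$ the corresponding trivial vector field. Then $\xi$ is still invariant and non-trivial, and the form $\eta=\iota_\xi\sigma$ is closed.

\begin{lemma}\label{lem:class}
The class of $\eta$ in $H^{n-1}(U;\C)_\kappa$ is nonzero.
\end{lemma}

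\begin{proof}
By \ref{F2}, $H^q(U,\Omega^p)=0$ whenever $q\geq1$ and $p+q\leq n-2$. If the class were zero, the Hodge--de Rham spectral sequence of $U$ would therefore give $\eta=d\theta'$, with $\theta'$ a holomorphic $(n-2)$-form on $U$. By \ref{F2} again, $\theta'$ extends to a section of $\Omega^{n-2}_Y$. Then $\xi$ would be trivial.
\end{proof}

We use Steenbrink's mixed Hodge structures on the cohomology of $U$ and of $\wM$ \cite{st}. Let $Y'\to Y$ be a resolution with reduced simple normal crossing exceptional divisor $E=\bigcup E_i$. The following properties hold.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} $\Gr_F^pH^{p+q}(U)=H^q(E,\Omega^p_{Y'}(\log E)\otimes\cO_E)$.
\item\label{H2} The restriction $H^{n-1}(E)=H^{n-1}(Y')\to H^{n-1}(U)$ is a surjective morphism of mixed Hodge structures (Goresky--MacPherson).
\item\label{H3} The restriction to the boundary, $H^n(\wM)\to H^n(U)$, is a morphism of mixed Hodge structures.
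\item\label{H4} Take an embedded resolution of $(\cY,Y)$ which is an isomorphism outside $0$. Make a base change $t=s^d$, with $d$ divisible by all multiplicities of the special fibre, and normalize. The resulting space $\cY'$ has quotient singularities and a reduced special fibre $Y'\cup\mathcal E$, where $\mathcal E$ is compact and $E=Y'\cap\mathcal E$. Then $\Gr^0_FH^q(\wM)=H^q(\mathcal E,\cO_{\mathcal E})$.
\end{enumerate}
We choose the resolutions $G$-equivariantly, so that all these maps commute with $G$.

\begin{lemma}\label{lem:lc}
The form $\sigma$ has at most logarithmic poles along $E$; that is, $Y$ is log canonical.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:class} and Poincar\'e duality on the link, the character $\kappa^{-1}$ occurs in $H^n(U)$. By \ref{F1}, the map in \ref{H3} is onto. As $\kappa^{-1}$ occurs at most once in $H^n(\wM)$, this map is an isomorphism on $\kappa^{-1}$-eigenspaces. But $\Gr_F^0H^n(U)=H^n(E,\cO_E)=0$, because $\dim E=n-1$. Hence
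\begin{equation}\label{eq:vanish}
H^n(\mathcal E,\cO_{\mathcal E})_{\kappa^{-1}}=0.
\end{equation}

The base change of $\cY$ is an isolated Cohen--Macaulay singularity of dimension $n+1$. So $H^q(\cO_{\cY'})=0$ for $q\neq0,n$, and $Q=H^n(\cO_{\cY'})$ is finite-dimensional. Multiplication by $s$ on $\cO_{\cY'}$ then yields
\[
H^{n-1}(\cO_{Y'\cup\mathcal E})=\ker(s:Q\to Q),\qquad H^{n}(\cO_{Y'\cup\mathcal E})=Q/sQ.
\]
These two spaces are isomorphic representations of $G$, since $s$ is invariant.

Now consider the exact sequence
\[
0\to\cO_{Y'}(-E)\to\cO_{Y'\cup\mathcal E}\to\cO_{\mathcal E}\to0.
\]
As $H^n(\cO_{Y'}(-E))=0$, the space $Q/sQ$ embeds in $H^n(\cO_{\mathcal E})$. By \ref{F1} and \ref{H4}, $H^{n-2}(\cO_{\mathcal E})$ is zero for $n>2$, and consists of the constants for $n=2$. So $H^{n-1}(\cO_{Y'}(-E))$ embeds in $\ker s$. By \eqref{eq:vanish}, $\kappa^{-1}$ does not occur in $H^{n-1}(\cO_{Y'}(-E))$.

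Thus $\kappa$ does not occur in the dual space $H^1_E(\omega_{Y'}(E))$. That space contains $H^0(U,\omega_U)/H^0(\omega_{Y'}(E))$, so $\sigma\in H^0(\omega_{Y'}(E))$.
\end{proof}

\begin{proposition}\label{prop:res}
If $u(0)=0$, then $Y$ is weighted homogeneous.
\end{proposition}

\begin{proof}
The conclusion of Lemma~\ref{lem:lc} is independent of the resolution. We take for $Y'$ a functorial one, so that the flow of $\xi$ lifts \cite[Chapter 3]{kollar}. Then $\xi$ becomes a vector field on $Y'$ tangent to every $E_i$, and $\eta=\iota_\xi\sigma$ is a closed section of $\Omega^{n-1}_{Y'}(\log E)$. Under \ref{H1}, its class is its restriction
\[
\eta|_E\in H^0(E,\Omega^{n-1}_{Y'}(\log E)\otimes\cO_E)=F^{n-1}H^{n-1}(U).
\]
By \ref{H2} and strictness, $\eta|_E$ is the image of an element
\[
(\eta_i)\in F^{n-1}H^{n-1}(E)=\bigoplus_iH^0(E_i,\Omega^{n-1}_{E_i}).
\]
By Lemma~\ref{lem:class}, one of these forms, say $\eta_0$, is nonzero.

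Take coordinates $z,y_1,\dots,y_{n-1}$ at a general point of $E_0=\{z=0\}$. Write
\[
\sigma=\frac{dz}{z}\wedge\beta,\qquad\xi=\lambda z\partial_z+\xi_0,
\]
where $\lambda$, $\beta$ and $\xi_0$ are holomorphic, $\beta$ involves only the $dy_i$, and $\xi_0$ only the $\partial_{y_i}$. Then
\[
\eta=\lambda\beta-\frac{dz}{z}\wedge\iota_{\xi_0}\beta.
\]
Along $z=0$ we thus have $\lambda\beta=\eta_0\neq0$ and $\iota_{\xi_0}\beta=0$. Hence $\lambda\neq0$ and $\xi_0=0$ there. So $\xi$ vanishes on $E_0$, and acts on its conormal bundle as multiplication by a holomorphic function. As $E_0$ is compact, this function is a constant $\lambda\neq0$.

Let $J_d\subset\cO_{Y,0}$ be the ideal of functions vanishing to order at least $d$ along $E_0$. We have shown that $\xi$ acts on $J_d/J_{d+1}$ as multiplication by $d\lambda$. Now $J_1=\fm$, and $J_d\subset\fm^2$ for large $d$, since $Y$ is normal and the valuation is divisorial. So all eigenvalues of $\xi/\lambda$ on $\fm/\fm^2$ are positive integers. The Jordan decomposition of \S\ref{sec:field} gives the result.
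\end{proof}

\subsection{Passing to \texorpdfstring{$Y/G$}{Y/G}}\label{sec:end}
\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
We saw in \S\ref{sec:field} that $n$ is even. By Propositions~\ref{prop:div} and~\ref{prop:res}, $Y$ has a $\C^*$-action with positive weights. It remains to find one which commutes with $G$.

By Hauser--M\"uller \cite{hm}, the automorphism group of an algebraic singularity has a reductive subgroup $K$ which contains a conjugate of every reductive subgroup. We may assume $G\subset K$. Then a maximal torus $S$ of $K$ has a one-parameter subgroup with positive weights on $\fm/\fm^2$. The sum of its finitely many conjugates under the normalizer $N_K(S)$ again has positive weights, and it is centralized by $N_K(S)$. Being invariant under the Weyl group, it is also central in the identity component $K^0$. Since $K=K^0\cdot N_K(S)$, it commutes with $G$. It therefore descends to an action with positive weights on $X=Y/G$.
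\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} E.~Artal Bartolo and J.~Wahl, \emph{Fundamental group of rational homology disk smoothings of surface singularities}, J. Singul. \textbf{24} (2022), 126--144.

\bibitem{bpss} M.~Beke, H.~Park, D.~Shin, and A.~I.~Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem{bm} V.~Benedetti and L.~Manivel, \emph{On the automorphisms of hyperplane sections of generalized Grassmannians}, arXiv:2110.00255.

\bibitem{bs} M.~Bhupal and A.~I.~Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. \textbf{133} (2011), 1259--1297.

\bibitem{flenner} H.~Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. \textbf{36} (1981), 35--44.

\bibitem{jf} J.~Fowler, \emph{Rational homology disk smoothing components of weighted homogeneous surface singularities}, Ph.D. thesis, University of North Carolina, 2013.

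\bibitem{greuel} G.-M.~Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{hm} H.~Hauser and G.~M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. \textbf{113} (1989), 181--186.

\bibitem{kap} M.~Kapustka, \emph{Projections of Mukai varieties}, arXiv:1005.5557.

\bibitem{kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud., vol.~166, Princeton Univ. Press, 2007.

\bibitem{kostant} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{le} L\^e D\~ung Tr\'ang, \emph{Complex analytic functions with isolated singularities}, J. Algebraic Geom. \textbf{1} (1992), 83--99.

\bibitem{loo} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser., vol.~77, Cambridge Univ. Press, 1984.

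\bibitem{ls} E.~Looijenga and J.~Steenbrink, \emph{Milnor number and Tjurina number of complete intersections}, Math. Ann. \textbf{271} (1985), 121--124.

\bibitem{mukai} S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex~$3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem{ps} H.~Park and D.~Shin, \emph{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.

\bibitem{ps2} H.~Park and D.~Shin, \emph{Weighted homogeneous surface singularities admitting rational homology disk smoothings}, arXiv:2610.24936.

\bibitem{saito} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem{sw} G.~Scheja and H.~Wiebe, \emph{\"Uber Derivationen in isolierten Singularit\"aten auf vollst\"andigen Durchschnitten}, Math. Ann. \textbf{225} (1977), 161--171.

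\bibitem{st} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~513--536.

\bibitem{ssw} A.~I.~Stipsicz, Z.~Szab\'o, and J.~Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. \textbf{1} (2008), 477--517.

\bibitem{tev} E.~Tevelev, \emph{Projectively dual varieties}, J. Math. Sci. \textbf{117} (2003), 4585--4732; arXiv:math/0112028.

\bibitem{vos} H.~Vosegaard, \emph{A characterization of quasi-homogeneous complete intersection singularities}, J. Algebraic Geom. \textbf{11} (2002), 581--597.

\bibitem{w81} J.~Wahl, \emph{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

\bibitem{w85} J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

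\bibitem{w11} J.~Wahl, \emph{On rational homology disk smoothings of valency $4$ surface singularities}, Geom. Topol. \textbf{15} (2011), 1125--1156.

\end{thebibliography}
\end{document}
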